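# Tiling a rectangle with two polyominoes is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is undecidable whether two simply connected polyominoes tile some rectangle when rotations are allowed, with or without reflections. One of the two tiles is fixed and has area 100. If only translations are allowed, four polyominoes suffice. The previous bound was 19.

## 1. Introduction

A *polyomino* here is a finite, edge-connected, simply connected union of grid squares. Copies are placed on the grid. *Rectangular tileability* asks whether a given set of polyominoes tiles some rectangle.

**Previous results.** Yang [8] proved that rectangular tileability by translations is undecidable, and sketched a proof that 19 polyominoes suffice. His construction with an unbounded number of tiles also tolerates rotations and reflections. I know of no bound below 19 for rectangles in either model.

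Fewer tiles are known to suffice for tiling the whole plane. Following Ollinger [6], the records for connected polyominoes are three with rotations (Kim [3], Stade [7]) and four by translation (Stade [7]). With rotations, two tiles suffice if they may be general polygons [7] or if one may be disconnected [5]. These reductions encode non-halting in infinite tilings, and they do not supply the straight borders and corners that a rectangle needs.

**New results.**

**Theorem 1.** *There is a fixed polyomino $G$ of area 100 for which the following problem is RE-complete, hence undecidable: given a polyomino $T$, do translated and rotated copies of $T$ and $G$ tile some rectangle? The same holds if reflections are also allowed.*

**Theorem 2.** *It is RE-complete to decide whether four given polyominoes tile some rectangle by translations.*

Theorem 2 lowers Yang's bound from 19 to 4 in his own model. Theorem 1 implies that no computable function of the area of $T$ bounds the smallest rectangle tiled by $T$ and $G$. With rotations, only the case of a single polyomino remains. I do not settle that case, nor the cases of two and three tiles under translation.

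Both problems are in RE by exhaustive search, so we prove only hardness.

**Method and credit.** A counter machine is encoded in the displacements of copies of one large tile. Storing data in offsets and filling unused space with small tiles goes back to Ollinger [6] and is developed in [1, 3, 7]. Stade [7], in particular, uses gap lengths and row states. Encoding edge rules by bumps and dents is due to Golomb [2]. The main new point in Theorem 1 is that rotated copies of the computing tile form the frame and supply its boundary conditions.

## 2. Counter machines as integer arrays

A two-counter machine has instructions "increment a counter" and "if a counter is zero then jump, otherwise decrement it". Whether such a machine halts from zero counters is RE-complete [4]. Fix a machine $\mathcal M$. We may assume that it has one halting instruction and clears both counters before reaching it.

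Use the alphabet
$$H=\{0,\ 100,\ -200,\ 1000,\ -2000\}.$$
Each nonzero difference of two letters determines the ordered pair. A word represents counter values $(n_1,n_2)$ if it has $2n_1$ letters $100$, $n_1$ letters $-200$, $2n_2$ letters $1000$, $n_2$ letters $-2000$, and zeros otherwise.

We turn $\mathcal M$ into a directed graph of *states* whose edges act on words. There are two kinds of edge.

- An *exchange* $e$ replaces one occurrence of a specified letter $a$ by a specified letter $a'\ne a$. Put $\delta_e=a'-a$ and $H_e=H$.
- A *test* $e$ changes nothing and requires all letters to lie in a specified set $H_e\ni0$. Put $\delta_e=0$. The test is *trivial* if $H_e=H$.

An increment or decrement becomes a path of three exchanges. A zero branch becomes a test excluding that counter's two letters. Call the halting state $\mathsf{halt}$. Add a state $\mathsf{start}$, joined to the first instruction by the test $\{0\}$. Follow every edge by a new state and a trivial test, which removes loops and parallel edges. Finally, add a state $\mathsf{top}$ with a trivial test leading to $\mathsf{start}$.

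Some word can be carried from $\mathsf{start}$ to $\mathsf{halt}$ if and only if $\mathcal M$ halts. In that case every sufficiently long zero word works, and the final word is again zero.

Each three-exchange path has total change zero. So there is a function $w$ on states with $w(q')-w(q)=\delta_e$ for every edge $e=(q,q')$. It satisfies $|w|\le2000$ and vanishes at $\mathsf{top}$, $\mathsf{start}$ and $\mathsf{halt}$.

Number the states other than $\mathsf{top}$ by $1,\dots,k$, with $\mathsf{halt}$ last. Define
$$v=10^5\,2^{k+2},\qquad \ell(\mathsf{top})=0,\qquad \ell(i)=4v+10^5\,2^i,\qquad r=\ell+w.$$
For $e=(q,q')$ put $\sigma_e=\ell(q')-\ell(q)$, and let
$$V=\bigcup_e\{\sigma_e,\ \sigma_e+\delta_e\},\qquad Z=\bigcup_e\{\sigma_e+h:h\in H\setminus H_e\}.$$
All these numbers are multiples of 100. We record three facts.

- **(F1)** The differences $\ell(q')-\ell(q)$ for $q\ne q'$ are distinct nonzero multiples of $10^5$. Hence $V\cap Z=\varnothing$, and $\ell(q')-\ell(q)\in V$ only if $(q,q')$ is an edge.
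- **(F2)** If $q\ne\mathsf{top}$, then $\ell(q)$ and $r(q)$ lie in $(4v,5v)$.
- **(F3)** We have $|\sigma_e|<v/4$ unless $e=(\mathsf{top},\mathsf{start})$. Hence $V\subset(-v,5v)\setminus\{0\}$ and $Z\subset(-v/2,v/2)$.

A *history* is an integer array $(x_{j,i})$, with $1\le j\le b$ and $1\le i\le m$, together with states $q_1=\mathsf{start},\dots,q_b=\mathsf{halt}$, satisfying the following wherever the indices make sense.

- **(H1)** $h_{j,i}:=x_{j,i+1}-x_{j,i}\in H$.
- **(H2)** $s_{j,i}:=x_{j+1,i}-x_{j,i}\in V$.
- **(H3)** $d_{j,i}:=x_{j+1,i+1}-x_{j,i}\notin Z$.
- **(H4)** $s_{j,1}=\ell(q_{j+1})-\ell(q_j)$, and $s_{j,m}=r(p')-r(p)$ for some states $p,p'$.

**Lemma 3.** *If a history exists, then $\mathcal M$ halts. If $\mathcal M$ halts, there is a history, called standard, in which:*

- *$x_{j,1}=\ell(q_j)$ and $x_{j,m}=r(q_j)$;*
- *the first and last rows are constant, and all $|d_{j,i}|<v/2$;*
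- *$b\ge3$, and $q_j\notin\{\mathsf{top},\mathsf{start},\mathsf{halt}\}$ for $1<j<b$.*

*Proof.* Take a history and fix $j<b$. By (H2), (H4) and (F1), $e=(q_j,q_{j+1})$ is an edge. We have
$$s_{j,i+1}-s_{j,i}=h_{j+1,i}-h_{j,i},\tag{1}$$
so consecutive values $s_{j,i}$ differ by at most 3000. By (F1), all of them lie in $\{\sigma_e,\sigma_e+\delta_e\}$. The number $r(p')-r(p)$ is within 4000 of $\ell(p')-\ell(p)$. Thus (H4) forces $(p,p')=e$ and $s_{j,m}=\sigma_e+\delta_e$.

Suppose $e$ exchanges $a$ for $a'$. By (1), each position where the words $h_j$ and $h_{j+1}$ differ carries a change $a\to a'$ or $a'\to a$. These changes sum to $\delta_e$, so their net effect on letter counts is exactly one exchange.

Suppose $e$ is a test. Then the two words are equal and $d_{j,i}=\sigma_e+h_{j,i}$. By (H3), all letters lie in $H_e$.

Hence the letter counts follow a valid run from $\mathsf{start}$ to $\mathsf{halt}$, and $\mathcal M$ halts.

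Conversely, take a halting run with states $q_j$ and words $h_j$, and put $x_{j,i}=\ell(q_j)+\sum_{t<i}h_{j,t}$. For a test, $s_{j,i}=\sigma_e$ throughout. For an exchange, $s_{j,i}$ changes once, from $\sigma_e$ to $\sigma_e+\delta_e$. Each $d_{j,i}$ is within 4000 of $\sigma_e$, so it could lie in $Z$ only if $e$ were a failed test. The remaining properties are immediate. ∎

## 3. Toothed edges

We design *marked* polyominoes, made of *cells*, whose boundary edges are each *plain* or *toothed*.

To obtain an ordinary polyomino, divide every cell into $10\times10$ *pixels*. Traverse each toothed edge with the tile on the left, numbering its positions $1,\dots,10$. Add the outside pixel at position 4 (a *bump*) and remove the inside pixel at position 7 (a *dent*).

Suppose a rectangle is tiled by unreflected marked polyominoes, with equal marks on coincident edges and plain edges along the border. This gives a tiling by the ordinary polyominoes. In the other direction we use the following lemma.

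**Lemma 4.** *In a tiling of a rectangle by congruent copies of such polyominoes, each toothed edge coincides with a toothed edge of another tile. The two tiles have the same cell grid, and either both are reflected or neither is.*

*Proof.* The dent lies in the rectangle, so another tile covers it. That pixel has only one neighbour in its tile, and only bumps have this property. The other tile therefore has a toothed edge on the same line, with its position 4 at our position 7.

If the two numberings ran in the same direction, the other tile's pixel at its position 1 would overlap our bump. So they run in opposite directions. The edges then coincide and the handedness agrees. ∎

On a common cell grid, two tiles cannot share a cell, and a plain edge cannot face a toothed edge.

## 4. Proof of Theorem 1

Let $G$ be a single cell with one plain edge and three toothed edges. It has 100 pixels. Two copies joined along their plain edges form a *domino* with a fully toothed boundary.

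### 4.1 The tile $T$

A *block* is a $6\times6$ square of cells. Inside the block $\{0,\dots,5\}^2$ define
$$S=\{2\}\times\{2,3,4\},\qquad \Lambda=(\{1,2,3\}\times\{0,\dots,4\})\setminus S.$$
The shape $\Lambda$ is a *lock*. Its complement in the block is a *key*, with *finger* $S$. The bottom side of the block is the *base* of both. They may be rotated.

There are two colours. In colour 1, the two vertical edges of the cell $(2,2)$ are plain. In colour 2, the vertical edges of all three cells of $S$ are plain. These marks apply to both the lock and the key.

From now on, coordinates count blocks. Put $N=1000v$ and $\lambda=2\ell(\mathsf{halt})<10v$. The tile $T$ has centre $(0,0)$ and contains the following full blocks.

| Part | Blocks |
|---|---|
| core | $[-350v,350v]^2$ |
| west shield | $[-520v,-350v]\times[-200v,200v]$, minus $[-520v,-410v]\times\{-1,0\}$ |
| north shield | $[-200v,200v]\times[350v,520v]$, minus $[-10v,10v]\times[420v,520v]$ |
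| rod | $[350v,430v]\times\{-1\}$ |
| leg | $\{-1\}\times[-580v,-350v]$ |
| stub | $\{-\lambda\}\times[-420v+1,-350v]$ |
| arm | $\{350v\}\times[-400v+1,-350v]$ and $[350v,550v]\times\{-400v+1\}$ |
| peg | $\{399v\}\times[-480v,-400v]$ |
| rails | $\{-350v\}\times[-400v-1,-350v]$, $\ [-600v+1,-350v]\times\{-400v-1\}$, $\ [-460v,-350v]\times\{-400v+4\}$ and $\{-600v+1\}\times[-460v,-400v-1]$ |
| bar | $[-602v,-200v]\times\{520v-1\}$ |
| blockers | $(-601v-d,\ 520v)$ for $d\in Z$ |
| flag | $\{-602v\}\times[520v-1,520v+1]$ |

Add a lock of colour 1 at $(550v,-400v)$, with its base on the arm. Add a lock of colour 2 at $(0,-580v)$, with its base on the leg.

A rotated copy has *type* D, L, U or R according as its leg points down, left, up or right. These are successive clockwise quarter turns, and $T$ itself has type D.

Add the keys listed in the first three columns below. Each key can fill a lock of its colour in exactly one relative position of two copies. The last two columns give that position: the type and centre of the copy carrying the key, when the lock belongs to a D tile centred at the origin.

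| Colour | Key block | Base | Type | Centre |
|---|---|---|---|---|
| 1 | $(-450v-h,-400v)$, $h\in H$ | north | D | $(N+h,0)$ |
| 1 | $(-450v,-400v+5)$ | north | D | $(N,-5)$ |
| 1 | $(-600v,-450v+r(q))$, any $q$ | west | L | $(N-r(q),-N)$ |
| 2 | $(-s,420v)$, $s\in V$ | west | D | $(s,-N)$ |
| 2 | $(-420v-\ell(q),0)$, $q\ne\mathsf{top}$ | south | L | $(0,-N-\ell(q))$ |
| 2 | $(-\lambda,-420v)$ | east | U | $(-\lambda,-N)$ |
| 2 | $(420v-\rho,0)$, $\rho=-5$ or any $r(q)$ | north | R | $(0,-N+\rho)$ |

We call these relative positions, and their rotations, *contacts*.

The top and left sides of the flag are plain. Apart from these and the plain edges of locks and keys, the boundary of $T$ is toothed. The parts attach to the core in a tree pattern and enclose no holes. Each key is attached along exactly one side, which is not its base. So $T$ is a simply connected polyomino, computable from $\mathcal M$.

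### 4.2 A tiled rectangle implies halting

Suppose congruent copies of $T$ and $G$, possibly reflected, tile a rectangle. No corner pixel of the bounding box of $G$ belongs to $G$, so some copy of $T$ occurs. After reflecting the whole tiling if necessary, this copy is unreflected.

**Every lock is filled by a key of its colour.** Apply Lemma 4 to the toothed floor of the slot $S$. Another tile, with the same handedness and cell grid, contains the cell $(2,2)$. In that tile this cell has three boundary edges, two of which are opposite and plain. Only a fingertip has this property. The finger therefore fills $S$, and agreement of marks forces equal colours.

For a copy $t$ of $T$, let $\operatorname{next}(t)$ and $\operatorname{front}(t)$ be the copies filling its locks of colours 1 and 2. Their positions are given by the contact table. Consider only the finitely many tiles reachable from our first copy by these two maps. They are unreflected and share a block grid.

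Every contact displacement is within $10v$ of $N\mathbb Z^2$ in each coordinate. Call two points *near* if their coordinates differ by at most $100v$. We identify tiles with their centres when describing positions, and use two exclusion rules.

- **(P1)** Tiles near each other coincide, since their cores overlap.
- **(P2)** Suppose two centres differ by $(N,0)$ or $(0,N)$, up to $30v$ in each coordinate. Then the two facing sides cannot both have shields, since these would overlap.

The shields face west and north for D, north and east for L, east and south for U, and south and west for R.

**Lemma 5.** *Suppose $t$ and $t'=\operatorname{next}(t)$ have type D. The types of $x=\operatorname{front}(t)$ and $y=\operatorname{front}(t')$ form one of the pairs DD, UU, LL, RR, RL, RD. In the case DD, we have $y=\operatorname{next}(x)$.*

*Proof.* We have $y-x=(N,0)$ up to $30v$ in each coordinate.

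If $y$ has type U, then $\operatorname{next}(y)$ is a U near $x$ or an R near $t$. By (P1), $x$ has type U.

Rule (P2) excludes UD, UR, LD and LR.

If $y$ has type L, then $\operatorname{front}(y)=x$ by (P1). If $x$ had type D or U, this contact would put $x$ and $y$ at the same height. But $x$ would be exactly $N$ below $t$, whereas $y$ is more than $N+4v$ below $t$. This excludes DL and UL.

Finally, let $x$ have type D, so that $y$ has type D or R. If $\operatorname{next}(x)$ has type D, it equals $y$ by (P1). Otherwise it is an L tile $g$ near $y+(0,-N)$, at height exactly $N$ below $x$. If $y$ has type R, this violates (P2). If $y$ has type D, then $g=\operatorname{front}(y)$ lies more than $N+4v$ below $y$. This is impossible, since the heights of $x$ and $y$ differ by at most 5. ∎

By finiteness, $\operatorname{next}$ has a cycle. Steps that preserve the type all advance in one direction, so the type changes along the cycle. Divide the cycle into *sides*, the maximal stretches of one type. Each side is turned clockwise relative to the previous one.

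**Lemma 6.** *The case RD does not occur along a side of type D.*

*Proof.* Let the side be $t_1,\dots,t_m$, and put $z_i=\operatorname{front}(t_i)$. Let $z_0$ be the R tile preceding $t_1$ on the cycle. Suppose $z_i$ has type R and $z_{i+1}$ has type D, where $i\ge1$.

Then $z_{i-1}$ has type R, by Lemma 5 if $i>1$. By (P1), $\operatorname{front}(z_{i-1})=z_i$ and $\operatorname{front}(z_i)=z_{i+1}$.

Measure heights from $t_i$. The tile $z_i$ is level with $z_{i+1}$, so its height is within 5 of $-N$. The height of $z_{i-1}$ is within 10 of $-N+r(p)$ for some state $p$. The contact from $z_{i-1}$ to $z_i$ thus gives an element of $V$ within 15 of $-r(p)$.

Both numbers are multiples of 100, so $-r(p)\in V$. But $-r(p)$ is zero or less than $-4v$, contradicting (F3). ∎

Define the *index* of a tile as the number of clockwise quarter turns, modulo 4, from its type to the type of its front. By Lemmas 5 and 6 and their rotations, the indices along a side have one of the forms
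$$0,\dots,0;\qquad 2,\dots,2;\qquad 3,\dots,3,1,\dots,1.$$
Either portion of the last form may be empty.

The last tile of one side and the first tile of the next have the same front, by (P1). So the index drops by one at each corner. A side ending in 3 is followed by a side of 2's, a side ending in 2 by a side of 1's, and a side ending in 1 by a side of 0's. Hence **some side has index 0 throughout**.

Rotate the tiling so that this side has type D, and call its tiles $t_{0,1},\dots,t_{0,m}$. List the preceding side, of type R, from top to bottom as $f_1,\dots,f_n$. Its last tile on the cycle is $f_1$, which has index 1. So for some $b\ge1$, the fronts of $f_1,\dots,f_b$ have type D and any remaining fronts have type U.

Put $t_{j,i}=\operatorname{front}(t_{j-1,i})$. Induction using (P1) and Lemma 5 shows, for $1\le j\le b$, that all $t_{j,i}$ have type D and
$$t_{j,1}=\operatorname{front}(f_j),\qquad t_{j,i+1}=\operatorname{next}(t_{j,i}).$$

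Put $g_j=\operatorname{next}^j(t_{0,m})$. For $1\le j\le b$, the tile $g_j$ has type L and front $t_{j,m}$. This holds for $j=1$ by (P1). If it holds for some $j<b$, then $g_{j+1}$ cannot have type U, since it would be near the D tile $t_{j+1,m}$. So it has type L, and (P1) identifies its front.

Let $x_{j,i}$ be the abscissa of $t_{j,i}$ minus $iN$. We check that rows $1,\dots,b$ form a history.

*Conditions (H1) and (H2)* follow from the contact table.

*Condition (H3).* If $t_{j+1,i+1}$ is level with $t_{j+1,i}$, its displacement from $t_{j,i}$ is $(N+d_{j,i},-N)$. If $d_{j,i}$ were in $Z$, the peg of $t_{j,i}$ would overlap a blocker. Otherwise the step between those two tiles is $(N,-5)$. Then $d_{j,i}=s_{j,i}\in V$, and $V\cap Z=\varnothing$.

*Condition (H4).* The tile $t_{j,1}$ lies $N+\ell(q_j)$ to the right of $f_j$, for some state $q_j$. The tile $t_{j,m}$ lies $N-r(p_j)$ to the left of $g_j$, up to 5, for some state $p_j$. The abscissas of consecutive $f_j$ differ by at most 5, and likewise for the $g_j$. Thus (H4) holds up to an error of 15. All its terms are multiples of 100, so it holds exactly.

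*First state.* The tile $t_{0,1}$ lies exactly $N$ to the right of $f_1$. Its contact with $t_{1,1}$ gives $\ell(q_1)-\ell(\mathsf{top})\in V$. By (F1), $q_1=\mathsf{start}$.

*Last state.* If $b<n$, let $y=\operatorname{front}(f_{b+1})$. If $b=n$, let $y$ be the predecessor of $f_n$ on the cycle. In both cases $y$ has type U and is near $t_{b,1}+(0,-N)$. Its abscissa exceeds that of $f_b$ by $N-r(p)$, up to 10, for some state $p$.

By (P1), $y=\operatorname{front}(t_{b,1})$. The contact table, together with divisibility by 100, gives
$$\ell(q_b)+r(p)=\lambda=2\ell(\mathsf{halt}).$$
Now $r(p)\le\ell(\mathsf{halt})+2000$, while $\ell(q)\le\ell(\mathsf{halt})-10^5$ for $q\ne\mathsf{halt}$. Hence $q_b=\mathsf{halt}$.

By Lemma 3, $\mathcal M$ halts.

### 4.3 Halting implies a tiled rectangle

Take a standard history. Form a *cluster* of copies of $T$ consisting of:

1. D tiles at $(iN,0)$ and at $(iN+x_{j,i},-jN)$, for $1\le i\le m$ and $1\le j\le b$;
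2. R tiles at $(0,-jN)$, for $1\le j\le2b$;
3. the images of all these under the half-turn about $\frac N2(m+1,-2b-1)$;
4. one further D tile, the *corner tile*, at $(0,5)$.

Schematically:

```
D D D D .
R D D D L
R D D D L
R U U U L
R U U U L
. U U U .
```

**All locks are filled.** Leave the corner tile aside for the moment.

Along each D row, the colour 1 contacts use (H1), with $h=0$ in the top row. At the right end they use $r(q_j)$, or $r(\mathsf{top})=0$ in the top row. The colour 2 contacts use $s=\ell(\mathsf{start})$ below the top row and (H2) between later rows. Row $b$ meets its rotated image at horizontal offset $-2\ell(\mathsf{halt})=-\lambda$.

The colour 1 contacts of the R tiles use $h=0$, except that the highest uses $r(\mathsf{top})$. Their colour 2 contacts use $\ell(q_j)$ for $j\le b$ and $r(q_{2b+1-j})$ for $j>b$.

The half-turn handles the U and L tiles. The corner tile uses the contact $(N,-5)$ and the contact with $\rho=-5$.

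**There are no overlaps.** Each centre is within $5v$ of its site in $N\mathbb Z^2$, so only tiles at neighbouring sites can meet. No tile reaches another core.

First consider the shields, rods, legs and stubs. Horizontally or vertically adjacent tiles face each other in one of two ways.

- A rod faces a shield. They do not meet, since $430v+520v<N-10v$.
- One tile is the front of the other. The leg then runs in the opening of a shield, beside a rod, or up to a stub's key. Its lock lies in the intended key, and it misses the other keys. A stub with its key extends only to $420v$ and meets no shield or rod.

The remaining parts lie around the centres of the squares of the site grid, clear of other tiles' shields, rods, legs and stubs. Take such a centre as origin and use $v$ as the unit. Ignoring offsets of a few blocks and the displacement of each tile from its site, the relevant parts follow these paths.

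| Tile and position | Part | Path |
|---|---|---|
| D, upper left | arm | $(-150,150),(-150,100),(50,100)$ |
| | peg | $(-101,100),(-101,20)$ |
| D, upper right | rails | $(150,150),(150,100),(-100,100),(-100,40)$ |
| D, lower right | bar | $(300,20),(-102,20)$ |
| R, lower left | arm | $(-150,-150),(-100,-150),(-100,50)$ |
| | peg | $(-100,-101),(-20,-101)$ |
| R, upper left | rails | $(-150,150),(-100,150),(-100,-100),(-40,-100)$ |
| U, lower right | arm | $(150,-150),(150,-100),(-50,-100)$ |
| | peg | $(101,-100),(101,-20)$ |

In every colour 1 contact, the arm and its rail run on opposite sides of the line of keys, so they do not overlap. Up to the half-turn and omission of parts, there are five squares to check. We write the upper pair of types before the lower pair.

- **DD/DD.** The peg passes to the left of the rails and ends one block above the level of the bar. Between history rows it misses the blockers by (H3), and misses the flag because $|d_{j,i}|<v/2$. Below the top row the offset exceeds $4v$, so the peg lies beyond the end of the bar.
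- **RD/RD.** The D tiles are displaced to the right by more than $4v$. Their parts lie in the region $x>-99,\ y>19$, which the R parts avoid.
- **DD/RD.** The two arms meet different branches of the rails. The D peg passes to the left of the R arm. The displaced bar lies in $x>-99$, below the rails.
- **RD/RU.** The two arms meet different branches of the R rails. The U arm passes between that rail and the R peg. The D rails lie in $x>-99,\ y>39$.
- **DD/UU.** The upper parts lie in $y>19$ and the lower parts in $y<-19$.

**Filling a square.** The leftmost block column of the cluster is $x=-602v$, and its top block row is $y=520v+6$. Both are reached only by the flag of the corner tile, whose top and left sides are plain. Place four rotated copies of the cluster in a sufficiently large square, with these four flags in its four corners.

Every other plain flag side faces empty blocks that touch neither the border nor another flag. Thus each empty block needs at most one plain side. If it needs none, fill it with dominoes. Otherwise put six copies of $G$ along that side and fill the remaining $6\times5$ rectangle with dominoes.

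An unused key leaves a hole of shape $\Lambda$. Put one copy of $G$ against each plain edge of the finger. What remains is a $3\times2$ rectangle and, in colour 1, two further dominoes.

All marks now agree, so we have tiled the square without reflections. Together with Section 4.2, this proves both versions of Theorem 1. ∎

## 5. Proof of Theorem 2

We construct four marked polyominoes $F,P,A,B$. All horizontal edges are plain. All vertical edges are toothed, except the left side of the slab of $A$ and the right side of the slab of $B$, defined below.

### 5.1 The tiles

Let $F$ be a horizontal bar of 7 cells. A *block* now means a horizontal bar of 21 cells, numbered from 0. For $c\in\{2,3\}$, a lock of colour $c$ consists of the cells $[0,7)\cup[7+c,14+c)$ of a block. The corresponding key is its complement. Three copies of $F$ fill an empty block, and two complete an unused key.

Put $u=20v$. Let $\eta(\mathsf{start})=-5$, $\eta(\mathsf{halt})=5$, and $\eta(q)=0$ otherwise. Below, coordinates count blocks and $q$ ranges over the states other than $\mathsf{top}$.

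**The tile $P$** consists of:

- a body $[0,14u]\times[11,89]$;
- a comb $[5u,9u]\times[90,104]$, with the columns $x=7u-s$ removed for $s\in V$;
- blockers $\{u-d\}\times[90,104]$ for $d\in Z$;
- a runner $[7u,21u]\times\{10\}$ and two pegs $\{7u,21u\}\times[-5,9]$;
- a needle $[14u,18u]\times\{71\}$, with a lock of colour 2 at $(18u,70)$;
- rails $[-3u,0]\times\{34,39,44,69\}$;
- keys of colour 2 at $(-2u-h,70)$ for $h\in H$, and of colour 3 at $(-2u-\ell(q),40-\eta(q))$.

**The tile $A$** consists of a slab $[-5u,-4u]\times[0,99]$, a needle $[-4u,-2u]\times\{41\}$, and a lock of colour 3 at $(-2u,40)$.

**The tile $B$** consists of:

- a slab $[3u,9u]\times[0,99]$;
- the rectangle $[0,3u]\times[20,99]$, minus the slots $\{u+r(q)\}\times[90,99]$;
- rails $[-3u,0]\times\{64,69,74\}$;
- keys of colour 2 at $(-2u+r(q),70+\eta(q))$.

All four tiles are simply connected and computable from $\mathcal M$.

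### 5.2 Halting implies a tiled rectangle

Given a standard history, place for each $j$:

- $A$ at $(0,-100j)$;
- copies of $P$ at $\bigl(20u(i-1)+x_{j,i},\ -100j+\eta(q_j)\bigr)$, for $1\le i\le m$;
- $B$ at $(20um,-100j)$.

Every lock meets a key of its colour. Each needle runs just above a line of keys. Each runner passes under the next body, or under the slotted part of $B$.

Since $b\ge3$, consecutive rows of copies of $P$ are 95 or 100 blocks apart. Combs and blockers therefore stay below the runners above them, and pegs stay above the bodies below them. First pegs enter comb slots by (H2). Second pegs miss the blockers by (H3). The last peg of row $j<b$ enters the slot $u+r(q_j)$ of the $B$ below it.

The offsets $\eta$ keep the first and last rows within the height of the slabs. So all tiles lie in the rectangle whose vertical sides are the plain sides of the slabs. Copies of $F$ fill the rest.

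### 5.3 A tiled rectangle implies halting

No tile has a maximal horizontal run of just one cell. The only runs of two or three cells are the first teeth $[7,7+c)$ of keys.

Apply Lemma 4 to the left wall of the gap $[7,7+c)$ in a lock. The gap must contain such a tooth. A tooth of length 2 in a gap of length 3 would require a run of length 1 beside it. Hence every lock is filled by a key of its own colour.

By Lemma 4, a tile touching the left side of the rectangle has no toothed edge among its leftmost edges. That side is therefore lined by a stack of copies of $A$.

The lock of each $A$ is filled by a $P$ at displacement $(\ell(q),\eta(q))$ for some $q$. Following locks gives a level row of copies of $P$, with steps $20u+h$ for $h\in H$. By finiteness the row ends in a $B$, at displacement $(20u-r(p),-\eta(p))$ from the last $P$, for some state $p$.

The tile $P$ protrudes five blocks above and below the height range of $A$. So the top row has $q=\mathsf{start}$ and the bottom row has $q=\mathsf{halt}$. Choose consecutive rows, numbered downward $1,\dots,b$, with $q_1=\mathsf{start}$, $q_b=\mathsf{halt}$, and neither state in between.

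Write row $j$ as $A_j,P_{j,1},\dots,P_{j,m_j},B_j$. Let $x_{j,i}$ be the horizontal displacement of $P_{j,i}$ from $A_j$, minus $20u(i-1)$. Then (H1) and the first part of (H4) hold.

Consider the line between $A_j$ and $A_{j+1}$. Call the block rows just above and below it the *upper seam* and *lower seam*. Since $\eta(q_j)\le0\le\eta(q_{j+1})$, both seams are crossed by the pegs of row $j$ and by the combs and blockers of row $j+1$.

We have $|s_{j,1}|<u$. Whenever $|s_{j,i}|<u$, the first peg of $P_{j,i}$ must enter a slot in the comb of $P_{j+1,i}$. This gives $s_{j,i}\in V$, and hence $|s_{j,i+1}|<u$ if both rows continue. So (H2) holds as far as both rows contain copies of $P$, and the second pegs give (H3). The two tiles in the following position are also horizontally aligned to within $u$.

It remains to show that the rows end together. Let $\beta_j\in[-10,10]$ be the vertical displacement of $B_j$ from $A_j$. Then $\beta_1\le0\le\beta_b$.

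Suppose $\beta_j\le0$, with $j<b$. The slab of $B_j$ meets the upper seam, so no comb can lie beneath it. Thus $m_{j+1}\le m_j$. Above the slab of $B_{j+1}$, the upper seam is occupied by either a first peg or the slab of $B_j$. Thus $\beta_{j+1}\le0$. By induction all $\beta_j\le0$, and so $\beta_b=0$.

Now suppose $\beta_{j+1}=0$. The slab of $B_{j+1}$ meets the lower seam, so the tile above it can be neither a $P$ nor a lowered $B$. Hence $m_j=m_{j+1}$ and $\beta_j=0$. By backward induction, all rows have a common length $m$ and all $\beta_j$ vanish.

Finally, let $p'$ be the state used in the contact between $P_{j+1,m}$ and $B_{j+1}$. The second peg of $P_{j,m}$ enters $B_{j+1}$ at abscissa $u-s_{j,m}+r(p')$, which lies in $(0,3u)$. This must be a slot $u+r(p)$, so $s_{j,m}=r(p')-r(p)$. This completes (H4), and $\mathcal M$ halts by Lemma 3. ∎
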